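\documentclass[12pt,notitlepage]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RG}{\mathbf{R}_{\mathrm G}}
\newcommand{\EG}{E_{\mathrm G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\loc}[1]{\|#1\|_{\mathrm{loc}}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\title{Gaussian Rank, Power Sums and the Hartree--Fock Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
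Given a local Hamiltonian in $n$ Majorana operators, how many Gaussian states must be superposed to reach an energy that is $\varepsilon n$ below that of the best single Gaussian state? We show that $2^{\Omega(n)}$ are needed, for every such Hamiltonian and every fixed $\varepsilon>0$. More precisely, a superposition of $r$ Gaussian states gains at most $O(n(\log(2r)/n)^\alpha)$, where $\alpha>0$ depends only on the locality. The states may be nonorthogonal and the coefficients are arbitrary. The same bound holds for sums of Slater determinants compared with a single determinant. Thus no expansion of subexponential length improves on the Hartree--Fock energy density.

As an application, ground states of the half-filled Hubbard model, in any dimension and at any nonzero coupling, have exponentially small overlap with every state of subexponential Gaussian rank. The proof treats a superposition of Gaussian states as a power sum decomposition of a generating polynomial, following the Waring rank approach to algorithms.
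\end{abstract}

\section{Introduction}

Let $n$ be even, and let $\gamma_1,\ldots,\gamma_n$ be Majorana operators: pairwise anticommuting Hermitian unitaries on $\mathbb C^{2^{n/2}}$. A \emph{state} is a unit vector. A state is \emph{Gaussian} if, after a real orthogonal change of basis of the $\gamma_a$, it is a joint eigenvector of $i\gamma_1\gamma_2,\ldots,i\gamma_{n-1}\gamma_n$. Slater determinants and BCS states are examples. The \emph{Gaussian rank} $\RG(\psi)$ is the least $r$ for which
\begin{equation}\label{decomp}
\psi=a_1G_1+\cdots+a_rG_r
\end{equation}
with $G_1,\ldots,G_r$ Gaussian and $a_1,\ldots,a_r\in\mathbb C$.

The energy of such a state can be computed with $r^2\,\mathrm{poly}(n)$ arithmetic operations, which makes \eqref{decomp} a standard variational ansatz. The case $r=1$ is generalized Hartree--Fock theory \cite{BLS,BGKT}. Larger $r$ gives resonating and symmetry-projected Hartree--Fock theory \cite{Fuk,JHTS}, and the algorithm of Bravyi and Gosset for impurity models \cite{BG}.

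For $S\subseteq[n]$, let $\gamma_S$ be the product of the $\gamma_a$, $a\in S$, in increasing order. The operator $\Gamma_S\coloneqq i^{|S|(|S|-1)/2}\gamma_S$ is Hermitian. A \emph{$k$-local Hamiltonian} is a real combination $H=\sum_Sh_S\Gamma_S$ over nonempty sets of even size at most $k$. We measure its strength by
\[\loc H\coloneqq\max_{a\in[n]}\sum_{S\ni a}|h_S|.\]
This is bounded independently of $n$ for lattice models with summable interactions, though we assume no geometry. Write $\av H_\psi\coloneqq\av{\psi|H|\psi}$. Let $E_0(H)$ be the least eigenvalue of $H$, and let $\EG(H)$ be the least energy of a Gaussian state. For a bulk interacting system one expects the \emph{correlation energy} $\EG(H)-E_0(H)$ to be of order $n$. This raises three questions.

\begin{question}\label{q1}
Let $\loc H\le1$. Can a state of polynomial, or even subexponential, Gaussian rank have energy $\EG(H)-\Omega(n)$?
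\end{question}

\begin{question}\label{q2}
Can a sum of subexponentially many Slater determinants improve on the best single determinant by $\Omega(n)$?
\end{question}

\begin{question}\label{q3}
Does it take exponentially many Gaussian states to approximate a ground state of the Hubbard model?
\end{question}

The first two questions ask whether short expansions can be \emph{size extensive}. Experience with particular methods suggests that they cannot; see for example \cite{JHTS}. We know of no earlier proof for general expansions. The obstacle is cancellation: the coefficients in \eqref{decomp} can be arbitrarily large, so the sum need not resemble any of its terms. We answer both questions in the negative.

\begin{theorem}\label{main}
For every $k$ there are $C,\alpha>0$ such that, for every $k$-local Hamiltonian $H$ and every state $\psi$ with $\RG(\psi)\le r$,
\[\av H_\psi\ \ge\ \EG(H)-C\loc H\,n\left(\frac{\log 2r}{n}\right)^{\alpha}.\]
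\end{theorem}

\begin{theorem}\label{slater}
If $\psi$ is a linear combination of $r$ Slater determinants with $p$ particles, then Theorem~\ref{main} holds with $\EG(H)$ replaced by the least energy of a $p$-particle Slater determinant.
\end{theorem}

The bound extends from the mean energy to the tail of the energy distribution.

\begin{corollary}\label{overlap}
For every $k$ and $0<\varepsilon\le1$ there is $c>0$ such that the following holds for all large $n$. Let $H$ be $k$-local with $\loc H\le1$, and let $P$ project onto its eigenspaces with eigenvalue at most $\EG(H)-\varepsilon n$. Then $\|P\psi\|\le e^{-cn}$ for every state $\psi$ with $\RG(\psi)\le e^{cn}$.
\end{corollary}

So whenever the correlation energy is of order $n$, every ground state has exponential approximate Gaussian rank. This answers Question~\ref{q3}.

\begin{theorem}\label{hubbard}
Fix $d\ge1$ and $U\ne0$. Let $H$ be the half-filled Hubbard model \eqref{hub} with coupling $U$ on $(\mathbb Z/L\mathbb Z)^d$. There is $c>0$ such that, for all large even $L$, every state of Gaussian rank at most $\exp(cL^d)$ has energy at least $E_0(H)+cL^d$, and has overlap at most $\exp(-cL^d)$ with every ground state.
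\end{theorem}

\subsection{Approach and Relation to Earlier Work}

Pratt \cite{Pratt} observed that many algorithms compute a linear functional of the coefficients of a generating polynomial by adding up easy evaluations. Such an algorithm is a decomposition of a polynomial into a sum of powers, so partial derivatives can be used to bound its cost from below. Approximation leaves freedom in the choice of this polynomial, and a lower bound must then cover every admissible choice. We apply this idea to \eqref{decomp}.

Let $x_1,\ldots,x_n$ be anticommuting variables. The \emph{moment polynomial} of $\psi$ is
\[f_\psi\coloneqq\sum_{S\subseteq[n]}\av{\gamma_S}_\psi\,x^S.\]

\begin{observation}\label{obs1}
The energy $\av H_\psi$ is a linear functional of the coefficients of $f_\psi$ of degree at most $k$.
\end{observation}

\begin{observation}\label{obs2}
If $\psi$ has definite parity and $\RG(\psi)\le r$, then $f_\psi$ is a limit of linear combinations of $r^2$ exponentials of quadratic forms. Its part of degree $2s$ is therefore a limit of sums of $r^2$ powers $q^s$ of quadratic forms.
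\end{observation}

Question~\ref{q1} thus asks for a Waring-type lower bound that holds for all moment polynomials satisfying one linear inequality. That inequality involves only $n^{O(k)}$ coefficients. To get an exponential bound, we must use the positivity of $\psi$ to carry information from degree $k$ up to degree $\Theta(n)$.

We do this in three steps. First, we measure a small fraction of the system, which cannot increase the rank. We choose the outcome so that the energy hardly rises and sums of local observables become exponentially concentrated. Second, if the energy is still well below $\EG(H)$, then Wick's formula fails on many disjoint blocks. Concentration shows that a sparse random set of these blocks has small correlations of all orders. Third, we prove a shifted partial derivative bound that tolerates such correlations.

The closest earlier results are as follows. Cudby and Strelchuk \cite{CS} studied the Gaussian rank of magic states. Reardon-Smith \cite{RS} and Wei, Wu, Liu and Liu \cite{WWLL} recently proved exponential lower bounds on exact and approximate Gaussian rank for tensor products of small non-Gaussian states. Such products are ground states of decoupled clusters. Applied to the corresponding Hamiltonians, Corollary~\ref{overlap} gives an exponential bound for tensor powers, with a worse constant. It also applies to coupled systems, with no description of the ground state needed.

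Matsuda, Hoshino, Oshikawa and Ashida \cite{MHOA} bound the approximate rank of a given target state without assuming product structure. Their bound requires an estimate of a magic R\'enyi entropy of that state. Hastings \cite{Has} bounded the energy of sums of Gaussian states in the SYK model, under an assumption on the norm of the sum. Theorem~\ref{main} makes no assumption on the sum and locates the exact threshold $\EG(H)$. It is informative when $\loc H$ is comparable to the energy per site, which is not so for the SYK model.

Several of our tools are borrowed. Shifted partial derivatives were introduced by Kayal \cite{Kay} for sums of powers of low-degree polynomials, and matrix rank arguments are applied to Gaussian rank in \cite{WWLL}. Conditioning on a few coordinates to remove correlations goes back to \cite{Mon,RT}, and to Brand\~ao and Harrow \cite{BH} for Hamiltonians. Those arguments control correlations on average. We need exponential tails, and prove a suitable version in Lemma~\ref{pin}.

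\subsection{Paper Overview}

Section~\ref{sec2} recalls facts about Gaussian states and proves three general lemmas. Section~\ref{sec3} rounds a state of low rank to a mixture of Gaussian states when the Hamiltonian has bounded degree. Section~\ref{sec4} deduces the results stated above, and Section~\ref{sec5} lists open problems.

\section{Preliminaries and Methods}\label{sec2}

Logarithms are natural. Unless we say otherwise, $c$ and $C$ are positive constants that depend only on $k$ and may change from line to line. A state has \emph{definite parity} if it is an eigenvector of $\Gamma_{[n]}$. Its odd moments then vanish.

The following facts are classical. See \cite{Bra} for (a) and (c), and \cite{BB,BG} for (b).

\begin{theorem}\label{facts}
\begin{enumerate}[label=(\alph*)]
\item Gaussian states have definite parity. Up to phase, those of a given parity form one orbit of the connected group $\mathrm{Spin}(n)$. If $G$ is Gaussian, then $\gamma_aG$ and $(1\pm i\gamma_a\gamma_b)G$, for $a\neq b$, are scalar multiples of Gaussian states.
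\item (Wick's theorem.) If $G,G'$ are Gaussian and $\av{G'|G}\ne0$, then for some quadratic form $q$,
\[\sum_S\av{G'|\gamma_S|G}\,x^S=\av{G'|G}\,e^q.\]
\item Let $\varphi$ be a state, and let $q$ be the quadratic part of $f_\varphi$. There is a mixture $\sigma_\varphi$ of Gaussian states with $\sum_S\tr(\sigma_\varphi\gamma_S)x^S=e^q$.
\end{enumerate}
\end{theorem}

\subsection{Shifted Partial Derivatives}

For $A\subseteq[n]$, consider the exterior algebra on the variables $x_a$, $a\in A$. The left multiplications $x_a$ and the left derivatives $\partial_a$ act on it. Let $\mathcal D_\ell$ be the span of all products of at most $\ell$ of these operators.

\begin{lemma}\label{shifted}
Let $\varphi$ have definite parity and $\RG(\varphi)\le r$. Let $f$ be obtained from $f_\varphi$ by setting the variables outside $A$ to zero. Then
\[\dim\mathcal D_\ell f\le r^2\binom{|A|}{\le\ell}.\]
\end{lemma}

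\begin{proof}
We may assume that all terms in \eqref{decomp} have the parity of $\varphi$. Expanding the moments gives $r^2$ polynomials $\sum_S\av{G'|\gamma_S|G}x^S$. The overlap with $G$ is a nonzero analytic function on a connected orbit, so each $G'$ is a limit of Gaussian states that are not orthogonal to $G$. With Wick's theorem this proves Observation~\ref{obs2}.

Setting variables to zero preserves the form $e^q$. By the product rule, every element of $\mathcal D_\ell e^q$ equals $g\,e^q$ with $\deg g\le\ell$. This gives the bound for a combination of $r^2$ exponentials. Upper bounds on matrix rank pass to limits.
\end{proof}

\subsection{Moments of Anticommuting Operators}

The next lemma is a generating function version of bounds in \cite{HO,ACKK}.

\begin{lemma}\label{anti}
Let $\eta_1,\ldots,\eta_m$ be pairwise anticommuting Hermitian unitaries, with ordered products $\eta_I$. For every state $\varphi$ and every $\mu>0$,
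\[\sum_{|I|\text{ even}}\mu^{|I|}\,|\av{\eta_I}_\varphi|^2\le e^{\mu^2m/2}.\]
\end{lemma}

\begin{proof}
The operator $\prod_a(1+i\mu\,\eta_a\otimes\eta_a)$ has norm $(1+\mu^2)^{m/2}$. Its expectation in $\varphi\otimes\varphi$ is $\sum_I(i\mu)^{|I|}\av{\eta_I}^2$. Each $\eta_I$ is Hermitian or anti-Hermitian, so the terms with $|I|$ odd are purely imaginary. If $|I|=2s$, then $\eta_I^*=(-1)^s\eta_I$, and the term equals $\mu^{|I|}|\av{\eta_I}|^2$. Take real parts.
\end{proof}

\subsection{Conditioning with Exponential Tails}

Let $\omega_1,\ldots,\omega_M$ be finitely valued random variables with an arbitrary joint law. A \emph{restriction of size $s$} is an event of positive probability that fixes the values of $s$ of them.

\begin{lemma}\label{pin}
There are absolute constants $0<c_1<1$ and $C_1$ with the following property. Let $0<\beta\le1/2$ and $M\ge C_1\beta^{-8}$. Let $X_i\in[-1,1]$ be a function of $\omega_i$, and let $a\in[-1,1]^M$. Then there is a restriction $\rho$ of size at most $\beta M$ such that, with $v\coloneqq\E[X\mid\rho]$:
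\begin{enumerate}[label=(\alph*)]
\item $\sum_ia_iv_i\ge\E\sum_ia_iX_i-2\beta M$.
\item For all $y\in[-1,1]^M$ and $0\le t\le c_1\beta^7$,
\[\E\Big[\exp\Big(t\sum_iy_i(X_i-v_i)\Big)\Bigm|\rho\Big]\le3e^{5\beta tM}.\]
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof $\av{y,y'}\coloneqq M^{-1}\sum_iy_iy'_i$ and $|y|^2\coloneqq\av{y,y}$. Put $\xi\coloneqq\beta^3/9$ and $s\coloneqq\lfloor\xi\beta M/8\rfloor$. For large $C_1$ we have $e^{-\xi s}\le\xi$. We use the following fact twice. If $Y=M^{-1}\sum_iY_i(\omega_i)$ with $|Y_i|\le1$, then $(1+Y)^\ell$ is almost surely a nonnegative combination of indicators of restrictions of size at most $\ell$.

\emph{A nearly extremal restriction.} Let $\Phi(w)\coloneqq\av{a,w}+\beta|w|^2$. Let $F(\ell)$ be the maximum of $\Phi(\E[X\mid\rho'])$ over restrictions $\rho'$ of size at most $\ell$. This is a nondecreasing function with values in $[-1,2]$. Hence $F(2s(i+1))-F(2si)\le\xi$ for some $0\le i<\lceil3/\xi\rceil$. Note that $2s(i+1)\le\beta M$.

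Let $\rho^*$ attain $F(2si)$, and let $v^*$ be its conditional mean. Since $\Phi(v^*)\ge\Phi(\E X)$, we have $\av{a,v^*}\ge\av{a,\E X}-\beta$. Put $u\coloneqq a+2\beta v^*$. If $\rho^*$ is extended by at most $2s$ coordinates, the new conditional mean $v'$ satisfies
\begin{equation}\label{stable}
\av{u,v'-v^*}+\beta|v'-v^*|^2=\Phi(v')-\Phi(v^*)\le\xi.
\end{equation}

\emph{Choosing $\rho$.} Let $Y\coloneqq\av{u,X-v^*}/4$. Given $\rho^*$ it has mean zero, so
\[\E[(1+Y)^s\mid\rho^*]\ge1,\qquad \E[(1+Y)^s\mathbf 1_{Y\le-\xi}\mid\rho^*]\le e^{-\xi s}.\]
Expand $(1+Y)^s$ into indicators. By averaging, some extension $\rho$ of $\rho^*$ by at most $s$ coordinates has
\begin{equation}\label{lowtail}
\Pr[Y\le-\xi\mid\rho]\le e^{-\xi s}.
\end{equation}
Its mean $v$ satisfies $\av{u,v-v^*}=4\E[Y\mid\rho]\ge-8\xi$. Then \eqref{stable} gives $|v-v^*|\le\beta$, which proves (a).

\emph{Concentration.} Fix $y$, and let $Z\coloneqq\av{u+2\beta^2y,X-v^*}/6$. We have $|v'-v^*|^2\ge2\beta\av{y,v'-v^*}-\beta^2$. So by \eqref{stable}, $Z$ has mean at most $\beta^3/3$ under every extension of $\rho$ by at most $s$ coordinates. Expanding $(1+Z)^\ell$ into indicators shows that, for $\ell\le s$,
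\[\E[(1+Z)^{\ell+1}\mid\rho]\le(1+\beta^3/3)\,\E[(1+Z)^\ell\mid\rho].\]
Markov's inequality now gives $\Pr[Z\ge\beta^3\mid\rho]\le e^{-\beta^3s/3}\le e^{-\xi s}$.

Outside this event and the one in \eqref{lowtail}, we have $2\beta^2\av{y,X-v^*}=6Z-4Y\le8\beta^3$, and hence $\av{y,X-v}\le5\beta$. The expectation in (b) is therefore at most $e^{5\beta tM}+2e^{2tM-\xi s}$. For small $c_1$ we have $2tM\le\xi s$.
\end{proof}

\section{Gaussian Rank and Local Moments}\label{sec3}

\subsection{Lower Bounding the Rank on Weakly Correlated Blocks}

Fix a state $\varphi$ of definite parity, and put $\hat\gamma_U\coloneqq\gamma_U-\av{\gamma_U}_\varphi$.

\begin{definition}
A set $S$ is \emph{$\varepsilon$-defective} if $|\av{\gamma_S}_\varphi-\tr(\sigma_\varphi\gamma_S)|\ge\varepsilon$. The \emph{correlation weight} of a family of disjoint sets $(S_i)_{i\in J}$ is
\[W_K(J)\coloneqq\sum_{I\subseteq J}K^{|I|}\sum_{\substack{(U_i)_{i\in I}\\ \emptyset\ne U_i\subseteq S_i}}\Big|\Big\langle\prod_{i\in I}\hat\gamma_{U_i}\Big\rangle_\varphi\Big|.\]
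\end{definition}

The term $I=\emptyset$ equals $1$. If the blocks are uncorrelated, it is the only nonzero term.

\begin{proposition}\label{blocks}
There are $0<c_0<1\le C_0$, depending only on $k$, with the following property. Let $0<\varepsilon\le1$ and $K=C_0/\varepsilon$. If $(S_i)_{i\in J}$ are disjoint $\varepsilon$-defective sets of a common size $b\le k$, then
\[2\,\RG(\varphi)^2\,W_K(J)\ge e^{c_0|J|}.\]
\end{proposition}

\begin{proof}
Write $J=[j]$, $r=\RG(\varphi)$ and $W=W_K(J)$.

\emph{One block.} Let $f_i$ be the restriction of $f_\varphi$ to the variables of $S_i$, which we call $x_1,\ldots,x_b$ for now. It is even, its constant term is $1$, and its coefficients have modulus at most $1$. Let $q$ be its quadratic part, and write $f_i=e^q(1+g)$. Then $g$ has only even terms of degree at least $4$.

Multiplication by $e^{\pm q}$ has norm at most $C$, and $f_i-e^q=e^qg$ has a coefficient of modulus at least $\varepsilon$. Hence for some $a$ the polynomial
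\[(\partial_a-\partial_aq)f_i=e^q\,\partial_ag\]
has a coefficient $\kappa$ with $|\kappa|\ge c\varepsilon$, say at the monomial $x^T$. Here $\partial_aq$ acts by multiplication. All terms of this polynomial have odd degree at least $3$.

Define $b+2$ operators by $o_0=1$, $o_p=x_p$ for $1\le p\le b$, and $o_{b+1}=\partial_a-\partial_aq$. Define $b+2$ functionals as follows: $\lambda_0$ is the constant term, $\lambda_p$ is the coefficient of $x_p$ for $1\le p\le b$, and
\[\lambda_{b+1}(u)\coloneqq\kappa^{-1}\Big([x^T]u-\sum_{p=1}^b\lambda_p(u)\,[x^T](x_pf_i)\Big).\]
Let $M_i(u)$ be the matrix $(\lambda_{p'}(o_pu))_{p',p}$. By construction, $M_i(f_i)$ is the identity. For large $C_0$, every monomial $u$ has $\|M_i(u)\|\le K/3$. For $p\ge1$, the operator $o_p$ reverses parity and $\lambda_p$ vanishes on even polynomials. So $M_i(u)$ has zero diagonal when $u$ is odd.

\emph{All blocks.} Identify the exterior algebra on $S_1\cup\cdots\cup S_j$, as a vector space, with the tensor product of the block algebras through $u_1\otimes\cdots\otimes u_j\mapsto u_1\cdots u_j$. For $p,p'\in\{0,\ldots,b+1\}^j$, let
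\[M(u)_{p',p}\coloneqq(\lambda_{p'_1}\otimes\cdots\otimes\lambda_{p'_j})(o_{p_1}\cdots o_{p_j}u),\]
where the $i$th factors belong to block $i$. Suppose each $u_i$ is either even or odd. Then $M(u_1\cdots u_j)$ equals $M_1(u_1)\otimes\cdots\otimes M_j(u_j)$ up to a sign on each column. There are no signs if all the $u_i$ are even.

Let $f$ be the restriction of $f_\varphi$ to these blocks. Substituting $\gamma_U=\av{\gamma_U}+\hat\gamma_U$ in every block gives
\begin{equation}\label{expand}
f=\sum_{I\subseteq J}\ \sum_{(U_i)_{i\in I}}\Big\langle\prod_{i\in I}\hat\gamma_{U_i}\Big\rangle\,u_1\cdots u_j,\qquad
u_i=\begin{cases}x^{U_i}&i\in I,\\ f_i&i\notin I,\end{cases}
\end{equation}
where the $U_i$ are nonempty. Hence $\|M(f)\|\le W$.

Let $|p|$ be the number of nonzero entries of $p$. The columns of $M(f)$ with $|p|=\ell$ are linear images of elements of $\mathcal D_\ell f$. The trace of a matrix is at most its rank times its norm, so Lemma~\ref{shifted} gives
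\begin{equation}\label{level}
\Big|\sum_{|p|=\ell}M(f)_{p,p}\Big|\le Wr^2\binom{bj}{\le\ell}.
\end{equation}

\emph{A weighted trace.} Consider the polynomial
\[F(z)\coloneqq\sum_p(1-z)^{j-|p|}\Big(\frac z{b+1}\Big)^{|p|}M(f)_{p,p}.\]
We have $F(0)=1$. On each term of \eqref{expand} this weighted trace factors over the blocks. A block outside $I$ contributes $1$. For $|z|\le1$, a block in $I$ contributes at most $(|1-z|+|z|)K/3\le K$ in modulus. So $|F|\le W$ on the closed unit disc.

Now let $z$ lie in the real segment $\Sigma\coloneqq[\frac1{4b+4},\frac1{2b+2}]$, and put $w\coloneqq z/((b+1)(1-z))$. Then $w\le z/(b+\frac12)\le\frac12$. By \eqref{level},
\begin{align*}
|F(z)|&\le Wr^2(1-z)^j\sum_{\ell\ge0}w^\ell\binom{bj}{\le\ell}
=Wr^2\,\frac{(1-z)^j(1+w)^{bj}}{1-w}\\
&\le2Wr^2e^{-zj/(2b+1)}\le2Wr^2e^{-cj}.
\end{align*}
Let $\chi\in(0,1)$ be the harmonic measure of $\Sigma$, seen from $0$, in the unit disc slit along $\Sigma$. It depends only on $b$. Since $\log|F|$ is subharmonic, the two-constants theorem \cite[\S4.3]{Ran} gives
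\[1=|F(0)|\le(2Wr^2e^{-cj})^\chi\,W^{1-\chi}\le2r^2We^{-c\chi j}.\qedhere\]
\end{proof}

\subsection{From Concentration to Small Correlations}

Measurements inside a block do not detect odd monomials. The next lemma shows that concentration of the even ones is enough to control all correlations.

\begin{lemma}\label{square}
Let $\varphi$ have definite parity, let $V_1,\ldots,V_m\subseteq[n]$ be disjoint and nonempty, and let $0<\mu\le1/4$. Let $A\coloneqq\{i:|V_i|\text{ is even}\}$. Let $(s_i)_{i\in A}$ be the outcome of measuring the commuting operators $\Gamma_{V_i}$, $i\in A$, in $\varphi$, and put $\hat s_i\coloneqq s_i-\E s_i$. Then
\[\sum_{I\subseteq[m]}\mu^{|I|}\Big|\Big\langle\prod_{i\in I}\hat\gamma_{V_i}\Big\rangle_\varphi\Big|^2\le e^{\mu^2m/2}\max_{y\in[-2,2]^A}\E\exp\Big(\mu\sum_{i\in A}y_i\hat s_i\Big).\]
\end{lemma}

\begin{proof}
The operators $\eta_i\coloneqq\Gamma_{V_i}$, $i\notin A$, have mean zero. They anticommute with each other and commute with the measured operators. Let $\varphi_s$ be the state after outcome $s$; it has definite parity. Up to a phase, the expectation indexed by $I$ equals
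\[\E_s\Big[\av{\eta_{I\setminus A}}_{\varphi_s}\prod_{i\in I\cap A}\hat s_i\Big].\]
If $s'$ is an independent copy of $s$, the left side of the lemma is therefore
\[\E_{s,s'}\Big[\prod_{i\in A}(1+\mu\hat s_i\hat s'_i)\sum_{I\subseteq[m]\setminus A}\mu^{|I|}\av{\eta_I}_{\varphi_s}\overline{\av{\eta_I}_{\varphi_{s'}}}\Big].\]
Terms with $|I|$ odd vanish by parity. By Cauchy--Schwarz and Lemma~\ref{anti}, the inner sum has modulus at most $e^{\mu^2m/2}$. Each factor of the product lies between $0$ and $\exp(\mu\hat s_i\hat s'_i)$. Condition on $s'$ and take $y=\hat s'$.
\end{proof}

\subsection{Rounding to a Mixture of Gaussian States}

Say that a $k$-local Hamiltonian has \emph{degree $\Delta$}, where $\Delta$ is a positive integer, if $|h_S|\le1$ for all $S$ and each index lies in at most $\Delta$ sets with $h_S\ne0$. We call these sets its \emph{terms}. A \emph{pair projector} is an operator $(1\pm i\gamma_a\gamma_b)/2$ with $a\ne b$.

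\begin{proposition}\label{round}
For every $k$ there is $C_2\ge1$ with the following property. Let $H$ be $k$-local of degree $\Delta$, and let $0<\varepsilon\le1/2$. Let $\psi$ be a state of definite parity with
\[\log(2\RG(\psi))\le(\varepsilon/\Delta)^{C_2}\,n.\]
Then there is a product $\Pi$ of at most $\varepsilon n$ pair projectors such that $\Pi\psi\neq0$ and the state $\varphi=\Pi\psi/\|\Pi\psi\|$ satisfies
\[\tr(\sigma_\varphi H)\le\av H_\psi+\varepsilon n.\]
\end{proposition}

\begin{proof}
Let $\mathcal F$ consist of all nonempty even subsets of terms, together with the pairs $\{2a-1,2a\}$. Each member meets at most $D\coloneqq k(2^k\Delta+1)$ members, including itself. The number $M\coloneqq|\mathcal F|$ satisfies $n/2\le M\le Dn$. Set
\begin{gather*}
\theta\coloneqq D^{-k},\qquad\varepsilon'\coloneqq\frac\varepsilon{4D},\qquad K\coloneqq\frac{C_0}{\varepsilon'},\qquad\tau\coloneqq\frac{c_0}4,\qquad T\coloneqq\frac{(2^kK)^2}\tau,\\
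\beta\coloneqq\frac{\tau\theta\varepsilon}{320kD^2T},\qquad\delta\coloneqq\frac{c_1\tau\theta\beta^7}{2T^2},\qquad\mu\coloneqq T\delta.
\end{gather*}
These parameters and their inverses are bounded by $(\Delta/\varepsilon)^C$. The hypothesis forces $n\ge(\Delta/\varepsilon)^{C_2}\log2$. So by taking $C_2$ large, we may assume that $n$ exceeds any given power of $\Delta/\varepsilon$.

\emph{A single measurement for all of $\mathcal F$.} Color $\mathcal F$ with $D$ colors so that distinct intersecting members get different colors. Give each index in $[n]$ an independent uniform color. Call $U\in\mathcal F$ \emph{selected} if all its indices receive the color of $U$. This has probability $\theta_U\coloneqq D^{-|U|}\ge\theta$, and selected sets are disjoint.

Fix a partition of each $U$ into pairs. In the state $\psi$, measure the commuting operators $i\gamma_a\gamma_b$ for all pairs of all selected sets. If $U$ is selected, let $\omega_U$ list its outcomes. These determine the value $s_U\in\{\pm1\}$ of $\Gamma_U$, and we put $X_U\coloneqq(\theta/\theta_U)s_U$. Otherwise put $\omega_U\coloneqq\perp$ and $X_U\coloneqq0$. Then $\E X_U=\theta\av{\Gamma_U}_\psi$.

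Apply Lemma~\ref{pin} with $a_U=-h_U$. It gives a restriction $\rho$, which fixes $\omega_U$ on a subfamily $\mathcal R$ of size at most $\beta M$, and a mean vector $v$. Let $\Pi$ be the product of the pair projectors recorded by $\rho$. There are at most $k\beta M\le\varepsilon n$ of them. We have $\Pi\psi\ne0$ because $\rho$ has positive probability. By Theorem~\ref{facts}(a), $\varphi$ has definite parity and $\RG(\varphi)\le\RG(\psi)$.

Call a member of $\mathcal F$ \emph{fresh} if it is disjoint from all members of $\mathcal R$. All but $D\beta M$ members are fresh. The selection of a set depends only on the colors of its own indices. Consequently, for pairwise disjoint fresh sets $V_i$, the joint law of the $X_{V_i}$ given $\rho$ is that of
\begin{equation}\label{thin}
(\theta/\theta_{V_i})\,B_i\,s_i.
\end{equation}
Here $(s_i)$ is the outcome of measuring all the $\Gamma_{V_i}$ in $\varphi$. The $B_i\in\{0,1\}$ have means $\theta_{V_i}$ and are independent of each other and of $s$.

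In particular, $v_U=\theta\av{\Gamma_U}_\varphi$ for fresh $U$. Lemma~\ref{pin}(a) then gives
\[\av H_\varphi\le\av H_\psi+(2+2D)\beta M/\theta\le\av H_\psi+\varepsilon n/2.\]

\emph{Many defective blocks.} Suppose that the conclusion fails for $\varphi$. Then $\tr(\sigma_\varphi H)-\av H_\varphi>\varepsilon n/2$. The terms that are not $\varepsilon'$-defective contribute at most $M\varepsilon'\le\varepsilon n/4$ to this difference. Every other term contributes at most $2$. So at least $\varepsilon n/8$ terms are $\varepsilon'$-defective, and at least $\varepsilon n/16$ of these are fresh. Keeping those of one size $b$ and one color, we get disjoint, fresh, $\varepsilon'$-defective sets $S_1,\ldots,S_m$ with
\[m\ge\frac{\varepsilon n}{16kD}.\]

\emph{Their correlations.} Choose any nonempty subsets $V_i\subseteq S_i$, and write $c_V(I)\coloneqq|\av{\prod_{i\in I}\hat\gamma_{V_i}}_\varphi|$. Those $V_i$ of even size are fresh members of $\mathcal F$. In the notation of Lemma~\ref{square}, Jensen's inequality over the $B_i$ in \eqref{thin} gives
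\[\E\exp\Big(\mu\sum_{i\in A}y_i\hat s_i\Big)\le\E\Big[\exp\Big(\frac\mu\theta\sum_{i\in A}y_i(X_{V_i}-v_{V_i})\Big)\Bigm|\rho\Big]\le3e^{10\beta\mu M/\theta}.\]
The last step is Lemma~\ref{pin}(b) for the vector $y/2$, with $t=2\mu/\theta\le c_1\beta^7$.

Put $\lambda\coloneqq2^kK\delta$. By Cauchy--Schwarz and Lemma~\ref{square},
\begin{align}
\sum_{I\subseteq[m]}\lambda^{|I|}c_V(I)&\le(1+\lambda^2/\mu)^{m/2}\Big(\sum_I\mu^{|I|}c_V(I)^2\Big)^{1/2}\notag\\
&\le2\exp\Big(\frac{\lambda^2m}{2\mu}+\frac{\mu^2m}4+\frac{5\beta\mu M}\theta\Big)\le2e^{\tau\delta m}.\label{weight}
\end{align}
Indeed, our parameters make the three terms in the exponent at most $\tau\delta m/2$, $\tau\delta m/4$ and $\tau\delta m/4$.

\emph{A random subfamily.} Let $J\subseteq[m]$ contain each $i$ independently with probability $\delta$. Let the $V_i$ be independent uniform nonempty subsets of the $S_i$. By \eqref{weight},
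\[\E_JW_K(J)=\E_V\sum_{I\subseteq[m]}\big((2^b-1)K\delta\big)^{|I|}c_V(I)\le2e^{\tau\delta m}.\]
We may assume $\delta m\ge8$. Markov's and Chebyshev's inequalities then give a set $J$ with $W_K(J)\le8e^{\tau\delta m}$ and $|J|\ge\delta m/2$. Proposition~\ref{blocks} yields
\[16\,\RG(\psi)^2\ge e^{c_0\delta m/2-\tau\delta m}=e^{\tau\delta m}.\]
Thus $4\log(2\RG(\psi))\ge\tau\delta m\ge(\varepsilon/\Delta)^Cn$. For large $C_2$ this contradicts the hypothesis.
\end{proof}

\subsection{Pairing in Sums of Slater Determinants}

The operators $c_a\coloneqq(\gamma_{2a-1}+i\gamma_{2a})/2$ annihilate the $n/2$ \emph{modes}. They identify the state space with $\bigwedge\mathbb C^{n/2}$, and the Slater determinants are the decomposable unit vectors. To round to a determinant, we must show that the pairing terms $\av{c_ac_b}$ are small. Ordinary catalecticants suffice for this.

\begin{lemma}\label{pairing}
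Let the state $\varphi$ be a linear combination of $r$ Slater determinants, with any particle numbers. For disjoint pairs of modes $\{a_i,b_i\}$,
\[\sum_i|\av{c_{a_i}c_{b_i}}_\varphi|\le Cn\Big(\frac{\log2r}n\Big)^{1/4}.\]
\end{lemma}

\begin{proof}
Let $\ell\coloneqq\lceil\log2r\rceil$. We may assume $\ell\le n$. Let $P_i$ be $c_{a_i}c_{b_i}$ times the phase that makes its expectation nonnegative, and let $P\coloneqq\sum_iP_i$. It suffices to bound $\|P\varphi\|$. The $P_i$ commute and square to zero, so $P^\ell=\ell!\sum_{|I|=\ell}P_I$, where $P_I\coloneqq\prod_{i\in I}P_i$.

Fix $I$. The vector $\varphi'\coloneqq P_I\varphi$ has norm at most $1$ and is a combination of at most $r$ determinants. Consider the matrix
\[X_{I',I''}\coloneqq\Big\langle\varphi'\Big|\prod_{i\in I'}c_{a_i}\prod_{i\in I''}c_{b_i}\Big|\varphi\Big\rangle,\qquad|I'|=|I''|=\ell.\]
For determinants $G$ and $G'$, the alternating $2\ell$-form with entries $\av{G'|c_{e_1}\cdots c_{e_{2\ell}}|G}$ is zero or, up to sign, the contraction of $G$ by $G'$. It is therefore decomposable, and its middle catalecticant has rank at most $\binom{2\ell}\ell$. So $X$ has rank at most $r^24^\ell$.

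Lemma~\ref{anti} with $\mu^2=2\ell/n$ shows that $\sum_{|S|=2\ell}|\av{\gamma_S}|^2\le(en/2\ell)^\ell$ in every state. By polarization, $\sum_{|S|=2\ell}|\av{\varphi'|\gamma_S|\varphi}|^2\le4(en/2\ell)^\ell$. Each entry of $X$ is an average of these numbers up to phases, and different entries use different sets $S$. So the same bound holds for the squared Frobenius norm of $X$. The trace norm of $X$ is then at most $2r\,2^\ell(en/2\ell)^{\ell/2}$.

Now $|\av{\varphi'|P^\ell|\varphi}|$ is at most $\ell!$ times this trace norm. Summing over $I$,
\[\|P^\ell\varphi\|^2\le n^\ell\cdot\ell!\cdot2r\,2^\ell(en/2\ell)^{\ell/2}\le(Cn^{3/2}\ell^{1/2})^\ell.\]
Let $\rho_t\coloneqq\|P^t\varphi\|/\|P^{t-1}\varphi\|$, defined up to the first $t$ at which it vanishes. The last display gives some $t\le\ell$ with $\rho_t^2\le Cn^{3/2}\ell^{1/2}$. Since $\|[P,P^*]\|\le n$, we also have, for every $t$,
\[\|P^t\varphi\|^2\le\|P^{t-1}\varphi\|\,\|P^*P^t\varphi\|\le\|P^{t-1}\varphi\|\big(\|P^{t+1}\varphi\|^2+n\|P^t\varphi\|^2\big)^{1/2}.\]
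This says that $\rho_t^2\le\rho_{t+1}^2+n$. Hence $\|P\varphi\|^2=\rho_1^2\le Cn^{3/2}\ell^{1/2}+\ell n\le Cn^{3/2}\ell^{1/2}$.
\end{proof}

\section{Applications}\label{sec4}

We first reduce to bounded degree by sampling terms.

\begin{lemma}\label{sparse}
Let $H$ be $k$-local with $\loc H\le1$, and let $0<\varepsilon\le1/2$. There is a $k$-local $H'$ of degree $\Delta\le C\varepsilon^{-3}$ with $\|H-H'\|\le\varepsilon n$.
\end{lemma}

\begin{proof}
Let $\eta\coloneqq(\varepsilon/4)^2$ and $\Delta\coloneqq\lceil2k/(\eta\varepsilon)\rceil$. Keep each term $S$ independently with probability $p_S\coloneqq\min(1,|h_S|/\eta)$, and give it the coefficient $h_S/p_S$, which has modulus at most $1$.

The matrix Bernstein inequality \cite[Theorem 6.1.1]{Tro} concerns independent, mean-zero, Hermitian $N\times N$ matrices $Z_S$ with $\|Z_S\|\le\eta$ and $\|\sum\E Z_S^2\|\le\nu$. It states that $\E\|\sum Z_S\|\le\sqrt{2\nu\log2N}+\frac\eta3\log2N$. For the sampling error we can take $\nu=\eta\sum|h_S|\le\eta n/2$, and $\log2N\le n$. So its expected norm is at most $2\sqrt\eta\,n=\varepsilon n/2$.

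Next delete every kept term that contains an index lying in more than $\Delta$ kept terms. An index lies in at most $1/\eta$ kept terms on average. By Markov's inequality, a term that was kept is deleted with probability at most $k/(\eta\Delta)$. The expected total weight deleted is thus at most $\varepsilon n/4$. Some outcome gives the required $H'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Scale so that $\loc H=1$. Then $\|H\|\le n/2$. The two parity components of $\psi$ have rank at most $r$, and $H$ preserves parity. So we may assume that $\psi$ has definite parity.

Let $\varepsilon\coloneqq(\log(2r)/n)^\alpha$. If $\varepsilon>1/2$, the claim is trivial. Otherwise take $H'$ and $\Delta$ from Lemma~\ref{sparse}. For small enough $\alpha=\alpha(k)$, Proposition~\ref{round} applies to $H'$ and $\psi$. Since $\sigma_\varphi$ is a mixture of Gaussian states,
\[\EG(H)\le\tr(\sigma_\varphi H')+\varepsilon n\le\av{H'}_\psi+2\varepsilon n\le\av H_\psi+3\varepsilon n.\qedhere\]
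\end{proof}

\begin{remark}
The $k$-local Hamiltonians with $\loc H\le1$ form a compact, convex, symmetric set. By the minimax theorem, there is therefore a single mixture $\sigma$ of Gaussian states with $|\av H_\psi-\tr(\sigma H)|\le Cn(\log(2r)/n)^\alpha$ for all of them at once.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{slater}]
Define $\varepsilon$, $H'$ and $\Delta$ as above, and let $\varepsilon_1\coloneqq(\varepsilon/\Delta^2)^4$. For small enough $\alpha$, Proposition~\ref{round} applies with $\varepsilon_1$ in place of $\varepsilon$, and $\log2r\le\varepsilon_1^2n$. We get a state $\varphi$ with $\tr(\sigma_\varphi H')\le\av{H'}_\psi+\varepsilon_1n$.

The operators $c_a$ and $c_a^*$ send determinants to multiples of determinants. So a pair projector sends a determinant to a combination of at most five. Hence $\varphi$ is a combination of at most $5^{\varepsilon_1n}r$ determinants, whose particle numbers are within $2\varepsilon_1n$ of $p$.

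Join two modes if some term of $H'$ involves both. This graph is a union of $C\Delta$ matchings. By Lemma~\ref{pairing}, the sum of $|\av{c_ac_b}_\varphi|$ over its edges is at most $C\Delta\varepsilon_1^{1/4}n$.

Diagonalize the one-body matrix $(\av{c_a^*c_b}_\varphi)$. Occupy each of its eigenmodes independently, with probability equal to the eigenvalue. The resulting mixture $\sigma'$ of determinants obeys Wick's formula. It has the same one-body matrix as $\sigma_\varphi$, and no pairing terms. Under Wick's formula, the expectation of a term is a $C$-Lipschitz function of the two-point functions on its modes. Each pair of modes occurs in at most $2\Delta$ terms, so
\[|\tr(\sigma'H')-\tr(\sigma_\varphi H')|\le C\Delta^2\varepsilon_1^{1/4}n=C\varepsilon n.\]

The particle number under $\sigma'$ has mean within $2\varepsilon_1n$ of $p$ and variance at most $n$. So we can correct it to $p$ by adding or removing at most $2\varepsilon_1n+\sqrt n\le C\varepsilon_1n$ orbitals on average. Adding or removing a unit orbital $u$ changes each entry of the one-body matrix by $|u_a||u_b|$ in modulus. Since $2|u_a||u_b|\le|u_a|^2+|u_b|^2$, it changes the energy by at most $C\Delta$. Hence some $p$-particle determinant has $H'$-energy at most $\av{H'}_\psi+C\varepsilon n$. Returning to $H$ costs at most $2\varepsilon n$.
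\end{proof}

\subsection{Overlap with Low-Energy States}

\begin{proof}[Proof of Corollary~\ref{overlap}]
Assume $P\psi\neq0$. Let $B\coloneqq1-H/n$, whose spectrum lies in $[1/2,3/2]$. Let $\ell\coloneqq\lfloor\kappa n\rfloor$ for a constant $\kappa>0$, and let $\psi'$ be the normalization of $B^\ell\psi$. The operator $B^\ell$ is a combination of monomials of degree at most $k\ell$. So Theorem~\ref{facts}(a) gives $\RG(\psi')\le e^{cn}\binom n{\le k\ell}$. If $\kappa$ and $c$ are small in terms of $k$ and $\varepsilon$, and $n$ is large, then Theorem~\ref{main} gives
\[\av H_{\psi'}\ge\EG(H)-\varepsilon n/4.\]
Let $w$ be the spectral weight of $\psi'$ above $\EG(H)-\varepsilon n/2$. Then $\av H_{\psi'}\le\EG(H)-\varepsilon n/2+2wn$, so $w\ge\varepsilon/8$. On the other hand, with $b\coloneqq1-\EG(H)/n\le3/2$,
\[w\le\frac{(b+\varepsilon/2)^{2\ell}}{(b+\varepsilon)^{2\ell}\,\|P\psi\|^2}\le\frac{e^{-2\varepsilon\ell/5}}{\|P\psi\|^2}.\]
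Thus $\|P\psi\|^2\le(8/\varepsilon)e^{-2\varepsilon\ell/5}$. The claim follows after decreasing $c$.
\end{proof}

\subsection{The Hubbard Model}

Let $\Lambda=(\mathbb Z/L\mathbb Z)^d$ with $L$ even, and let $V\coloneqq L^d$. Each site $x$ carries two modes $c_{x\uparrow},c_{x\downarrow}$, so $n=4V$. With $n_{x\sigma}\coloneqq c^*_{x\sigma}c_{x\sigma}$, the half-filled Hubbard Hamiltonian is
\begin{equation}\label{hub}
H=T+U\sum_{x\in\Lambda}(n_{x\uparrow}-\tfrac12)(n_{x\downarrow}-\tfrac12),\qquad T\coloneqq-\sum_{\sigma}\sum_{x\sim y}c^*_{x\sigma}c_{y\sigma}.
\end{equation}
The last sum is over ordered pairs of neighbors. This Hamiltonian is $4$-local, and $\loc H$ is bounded independently of $L$. In this subsection, constants may depend on $d$ and $U$.

We use the solution of generalized Hartree--Fock theory by Bach, Lieb and Solovej \cite{BLS}. Let $U>0$, and let $e_p\coloneqq-2\sum_{i=1}^d\cos p_i$ for $p\in(2\pi/L)\Lambda$. Suppose that $m>0$ solves the gap equation
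\[\frac1V\sum_p\frac1{\sqrt{e_p^2+m^2}}=\frac2U.\]
Then $\EG(H)$ is attained by the ground state $G$ of the quadratic Hamiltonian
\[F\coloneqq T-m\sum_x(-1)^x(n_{x\uparrow}-n_{x\downarrow})+\mathrm{const},\qquad(-1)^x\coloneqq(-1)^{x_1+\cdots+x_d}.\]
We improve on $G$ by a short local evolution, as is done for product states in \cite{AGMS}.

\begin{proof}[Proof of Theorem~\ref{hubbard}]
By Theorem~\ref{main} and Corollary~\ref{overlap}, it suffices to show that $E_0(H)\le\EG(H)-cV$. The substitution $c_{x\downarrow}\mapsto(-1)^xc^*_{x\downarrow}$ preserves Gaussian states and reverses the sign of $U$. So assume $U>0$.

The integral of $1/|e_p|$ over $[0,2\pi]^d$ diverges. Hence for large $L$ the gap equation has a solution, and $c\le m\le U/2$. The one-particle energies of $F$ are $\pm\sqrt{e_p^2+m^2}$. Choose the constant in $F$ so that $FG=0$. Then $F\ge m$ on the orthogonal complement of $G$.

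The state $G$ is a product of one determinant for each spin, and
\[\av{n_{x\uparrow}}_G=\frac{1+(-1)^xs}2,\qquad\av{n_{x\downarrow}}_G=\frac{1-(-1)^xs}2,\qquad s\coloneqq\frac1V\sum_p\frac m{\sqrt{e_p^2+m^2}}=\frac{2m}U.\]
A fixed fraction of the momenta have $|e_p|\ge1$, so $s\le1-c$.

Put $\hat n_{x\sigma}\coloneqq n_{x\sigma}-\av{n_{x\sigma}}_G$ and $Q\coloneqq\sum_x\hat n_{x\uparrow}\hat n_{x\downarrow}$. Then $H=F+UQ+\mathrm{const}$ and $\av Q_G=0$. For $x\ne y$, Wick's formula gives $\av{\hat n_{x\sigma}\hat n_{y\sigma}}_G=-|\av{c^*_{x\sigma}c_{y\sigma}}_G|^2\le0$. Every term of the following sum is therefore nonnegative, and the terms with $x=y$ give
\[\av{Q^2}_G=\sum_{x,y}\av{\hat n_{x\uparrow}\hat n_{y\uparrow}}_G\av{\hat n_{x\downarrow}\hat n_{y\downarrow}}_G\ge V(1-s^2)^2/16.\]

Let $A\coloneqq i[F,Q]$, and let $E(t)$ be the energy of $e^{itA}G$. Since $FG=0$ and $QG\perp G$,
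\[E'(0)=-\av{[H,[F,Q]]}_G=-2U\av{QFQ}_G\le-2Um\av{Q^2}_G\le-cV.\]
Both $H$ and $A$ are sums of even operators of bounded norm and range, with boundedly many per site. So $|E''(t)|\le\|[[H,A],A]\|\le CV$ for all $t$. A small constant $t>0$ gives $E_0(H)\le E(t)\le\EG(H)-cV$.
\end{proof}

\section{Open Problems}\label{sec5}

\begin{question}
Our exponent $\alpha$ is small and depends on $k$. Does Theorem~\ref{main} hold with $\alpha=1/2$?
\end{question}

\begin{question}
Can $\loc H$ be replaced by a norm that accounts for cancellation between terms? Unscreened Coulomb interactions are not summable, so our theorems do not cover them.
\end{question}

\begin{question}
Does the analogue of Theorem~\ref{main} hold for bosonic Gaussian states of bounded energy density? Lemma~\ref{shifted} has a direct bosonic counterpart, but Lemma~\ref{pin} needs bounded observables.
\end{question}

\begin{thebibliography}{MHOA26}\small
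\bibitem[ACKK24]{ACKK} E.~R. Anschuetz, C.-F. Chen, B.~T. Kiani and R.~King. Strongly interacting fermions are non-trivial yet non-glassy. arXiv:2408.15699.
\bibitem[AGMS21]{AGMS} A.~Anshu, D.~Gosset, K.~J. Morenz Korol and M.~Soleimanifar. Improved approximation algorithms for bounded-degree local Hamiltonians. \emph{Phys. Rev. Lett.} 127, 2021.
\bibitem[BB69]{BB} R.~Balian and E.~Br\'ezin. Nonunitary Bogoliubov transformations and extension of Wick's theorem. \emph{Nuovo Cimento B} 64, 1969.
\bibitem[BG17]{BG} S.~Bravyi and D.~Gosset. Complexity of quantum impurity problems. \emph{Comm. Math. Phys.} 356, 2017.
\bibitem[BGKT18]{BGKT} S.~Bravyi, D.~Gosset, R.~K\"onig and K.~Temme. Approximation algorithms for quantum many-body problems. arXiv:1808.01734.
\bibitem[BH16]{BH} F.~Brand\~ao and A.~Harrow. Product-state approximations to quantum states. \emph{Comm. Math. Phys.} 342, 2016.
\bibitem[BLS94]{BLS} V.~Bach, E.~H. Lieb and J.~P. Solovej. Generalized Hartree--Fock theory and the Hubbard model. \emph{J. Stat. Phys.} 76, 1994.
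\bibitem[Bra05]{Bra} S.~Bravyi. Lagrangian representation for fermionic linear optics. \emph{Quantum Inf. Comput.} 5, 2005.
\bibitem[CS23]{CS} J.~Cudby and S.~Strelchuk. Gaussian decomposition of magic states for matchgate computations. arXiv:2307.12654.
\bibitem[Fuk88]{Fuk} H.~Fukutome. Theory of resonating quantum fluctuations in a fermion system. \emph{Prog. Theor. Phys.} 80, 1988.
\bibitem[Has23]{Has} M.~B. Hastings. Field theory and the sum-of-squares for quantum systems. arXiv:2302.14006.
\bibitem[HO21]{HO} M.~B. Hastings and R.~O'Donnell. Optimizing strongly interacting fermionic Hamiltonians. arXiv:2110.10701.
\bibitem[JHTS12]{JHTS} C.~A. Jim\'enez-Hoyos, T.~M. Henderson, T.~Tsuchimochi and G.~E. Scuseria. Projected Hartree--Fock theory. \emph{J. Chem. Phys.} 136, 2012.
\bibitem[Kay12]{Kay} N.~Kayal. An exponential lower bound for the sum of powers of bounded degree polynomials. ECCC TR12-081, 2012.
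\bibitem[MHOA26]{MHOA} R.~Matsuda, M.~Hoshino, M.~Oshikawa and Y.~Ashida. Quantum computational resources and conformal field theory: unifying spins, bosons, and fermions. arXiv:2607.05343.
\bibitem[Mon08]{Mon} A.~Montanari. Estimating random variables from random sparse observations. \emph{Eur. Trans. Telecommun.} 19, 2008.
\bibitem[Pra18]{Pratt} K.~Pratt. Waring rank, parameterized and exact algorithms. arXiv preprint, 2018; FOCS 2019.
\bibitem[Ran95]{Ran} T.~Ransford. \emph{Potential Theory in the Complex Plane}. Cambridge University Press, 1995.
\bibitem[RS26]{RS} O.~Reardon-Smith. Exponential lower bounds on ranks in fermionic and bosonic linear optics. arXiv:2610.03699.
\bibitem[RT12]{RT} P.~Raghavendra and N.~Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. SODA 2012.
\bibitem[Tro15]{Tro} J.~A. Tropp. An introduction to matrix concentration inequalities. \emph{Found. Trends Mach. Learn.} 8, 2015.
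\bibitem[WWLL26]{WWLL} F.~Wei, K.-W. Wu, Z.~Liu and Z.-W. Liu. Robust exponential lower bounds for fermionic and bosonic Gaussian ranks. arXiv:2610.02172.
\end{thebibliography}
\end{document}
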